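\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{indentfirst}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\stmod}{\text{-}\underline{\mathrm{mod}}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short construction of the perverse autoequivalence\\ of $SL(2,q)$ in its defining characteristic}
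\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}

Wong proved that the sum of the full defect blocks of $SL_2(p^n)$ in characteristic $p$ has a perverse derived autoequivalence, which swaps the two blocks when $p$ is odd. We give a short proof of his theorem, with the same filtration, perversity function and bijection of simple modules.

The original argument follows the simple modules through $p^{n-1}$ tilts. We grade the group algebra of a Sylow subgroup and obtain their images in one step, by shifting the grading. A comparison of degrees then replaces the calculation of extension groups. We also find that the autoequivalence takes dual Weyl modules to shifted Weyl modules.

\section{Introduction}

Brou\'e's conjecture \cite{Broue} predicts that a block of a finite group with abelian defect group is derived equivalent to its Brauer correspondent. Often a stable equivalence between the two is easy to find, and the difficulty lies in lifting it to the derived categories. For $SL_2(q)$ in defining characteristic the conjecture is a theorem of Okuyama \cite{Okuyama} and Yoshii \cite{Yoshii}. Chuang \cite{Chuang} gave an independent proof for the principal block when $q=p^2$.

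Wong \cite{Wong} solved a related lifting problem. Tensoring with a character of the Borel subgroup gives a stable self-equivalence of the sum $\B$ of the full defect blocks of $SL_2(p^n)$. From it he obtained an autoequivalence of $D^b(\B)$ which exchanges the blocks and is perverse in the sense of Chuang and Rouquier \cite{CR}. His proof is the only one we know; the later paper \cite{Wong2} concerns the equivalences of Okuyama and Yoshii. It composes $p^{n-1}$ elementary tilts and keeps track of three families of simple modules at each stage. The extensions that occur are found by solving congruences modulo $p^n-1$, which come from Carlson's formula for $\mathrm{Ext}$ groups \cite{Carlson} and from a count of stable maps extending one of Holloway \cite{Holloway}.

In this article we prove Wong's theorem (Theorem \ref{main}) without the chain of tilts, the formulae or the congruences. We work in the stable category $\cS$ of \emph{graded} modules for a Sylow $p$-subgroup, and make two observations.
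\begin{itemize}
\item The subcategory of $\cS$ generated by the simple $\B$-modules is preserved by the grading shift $\sh{p^n}$, which acts on it perversely (Proposition \ref{shift}). This follows from one short exact sequence.
\item The objects of this subcategory lift to $D^b(\B)$, and the morphisms between the lifts form one half of the space of stable morphisms, cut out by the grading (Proposition \ref{half}). This follows from comparing degrees in Weyl modules and their syzygies.
\end{itemize}
The shift respects that half. So the shifted simple modules have the same morphisms in $D^b(\B)$ as the simple modules themselves, and general theorems of Rickard and Linckelmann finish the proof.

Several ingredients have earlier sources. The filtration, the bijection of simple modules and the ungraded form of the exact sequence are from \cite{Wong}, where the sequence is traced to \cite{Chuang,Carlson}; we prove it again here. The method of lifting is due to Okuyama and Rickard \cite{Rickard02}, and was used in \cite{Chuang}. Comparing a finite group of Lie type with its algebraic group through weights goes back to Cline, Parshall, Scott and van der Kallen \cite{CPSK}, and Benson and Etingof \cite{BE} compare tilting modules for $SL_2$ with the stable category of $SL_2(q)$. Derived categories are related to graded stable categories in a general setting by Orlov \cite{Orlov} and Yamaura \cite{Yamaura}, whose results we do not need.

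Throughout, $p$ is a prime, $q=p^n$ with $n\geq1$, and $\F$ is an algebraically closed field of characteristic $p$. We put $G=SL_2(q)$ and $\bG=SL_2(\F)$. The upper triangular subgroup of $G$ is $H$, and its Sylow $p$-subgroup is $P$. The algebra $\B$ is the sum of all blocks of $\F G$ other than the Steinberg block.

\begin{definition}
For $0\leq a\leq q-1$, the \emph{digits} $a_0,\dots,a_{n-1}\in\{0,\dots,p-1\}$ of $a$ are given by $a=\sum_i a_ip^i$.
\end{definition}

Algebras and modules are finite dimensional over $\F$, and modules are left modules. The triangulated subcategory \emph{generated} by some objects is the smallest strictly full one containing them.

\section{Categories and Equivalences}

For a self-injective algebra $A$, the stable category $A\stmod$ is the quotient of the bounded derived category $D^b(A)$ by the perfect complexes, and $[1]$ acts on it as $\Omega^{-1}$. The same holds for graded modules \cite{KV,Rickard89}. If $M,N$ are modules and $k>0$, the quotient functor is bijective on $\Hom(M,N[k])$. We need two general theorems.

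\begin{theorem}[Linckelmann {\cite[Theorem 2.1]{Linckelmann}}]\label{Lin}
A stable equivalence of Morita type between indecomposable non-simple self-injective algebras which takes simple modules to simple modules is induced by a Morita equivalence.
\end{theorem}

\begin{theorem}[Rickard {\cite[Theorem 5.1]{Rickard02}}]\label{Ric}
Let $B$ be a symmetric algebra, and let $X_1,\dots,X_r$ be objects of $D^b(B)$ such that
\begin{enumerate}
\item[(a)] $\Hom(X_i,X_j[k])=0$ for all $i,j$ and all $k<0$;
\item[(b)] $\dim\Hom(X_i,X_j)=\delta_{ij}$;
\item[(c)] $X_1,\dots,X_r$ generate $D^b(B)$.
\end{enumerate}
Then there are an algebra $C$ and an equivalence $R:D^b(C)\to D^b(B)$ taking the simple $C$-modules to $X_1,\dots,X_r$.
\end{theorem}

By \cite{Rickard91}, $C$ is symmetric and $R$ can be chosen \emph{standard}, that is, given by a two-sided tilting complex. It then induces a stable equivalence of Morita type $\overline R$. The two theorems combine in the usual way.

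\begin{corollary}\label{lift}
Let $\Phi:A\stmod\to B\stmod$ be a stable equivalence of Morita type between indecomposable non-simple symmetric algebras. Suppose that objects $X_S\in D^b(B)$, indexed by the simple $A$-modules, satisfy (a)--(c), and that $X_S\cong\Phi(S)$ in $B\stmod$. Then $\Phi$ is induced by a standard equivalence $F:D^b(A)\to D^b(B)$ with $F(S)\cong X_S$.
\end{corollary}

\begin{proof}
Take $C$ and $R$ as above. Like $B$, the algebra $C$ is indecomposable and non-simple. The functor $\overline R^{-1}\Phi$ takes simple modules to simple modules, so it is induced by a Morita equivalence. Let $F$ be this Morita equivalence followed by $R$.
\end{proof}

\subsection{Perverse equivalence}

Let $\emptyset=I_{-1}\subset I_0\subset\dots\subset I_r$ be a filtration of the set of simple $A$-modules, and let $\pi:\{0,\dots,r\}\to\Z$. Write $\cC_i$ for the category of modules whose composition factors lie in $I_i$. Write $\cD_i\subset D^b(A)$ for the category of complexes with cohomology in $\cC_i$; it is generated by $I_i$. The abelian quotient $\cC_i/\cC_{i-1}$ is the heart of the natural $t$-structure on $\cD_i/\cD_{i-1}$.

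\begin{definition}[\cite{CR}]
An autoequivalence $F$ of $D^b(A)$ is \emph{perverse relative to $(I_\bullet,I_\bullet,\pi)$} if, for every $i$, it restricts to an autoequivalence of $\cD_i$ and $F[-\pi(i)]$ induces an autoequivalence of $\cC_i/\cC_{i-1}$.
\end{definition}

\begin{lemma}\label{criterion}
Let $F$ be an autoequivalence of $D^b(A)$, and let $S\mapsto S'$ permute each set $I_i-I_{i-1}$. Suppose that for each $i$ and each $S\in I_i-I_{i-1}$ there is a morphism $S'[\pi(i)]\to F(S)$ with cone in $\cD_{i-1}$. Then $F$ is perverse relative to $(I_\bullet,I_\bullet,\pi)$, with bijection $S\mapsto S'$.
\end{lemma}

\begin{proof}
By induction on $i$, the objects $F(S)$ with $S\in I_i$ generate $\cD_i$, so $F(\cD_i)=\cD_i$. The autoequivalence of $\cD_i/\cD_{i-1}$ induced by $F[-\pi(i)]$ permutes the simple objects of the heart. It therefore preserves their extension closure, which is the heart.
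\end{proof}

\section{Representations of $G$ and $H$}

Put
\[
u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad h(\alpha)=\begin{pmatrix}\alpha&0\\0&\alpha^{-1}\end{pmatrix}.
\]
As in \cite{Wong}, $U_j$ is the one-dimensional $\F H$-module on which $h(\alpha)$ acts by $\alpha^{-j}$. Distinct conjugates of $P$ intersect trivially and $H=N_G(P)$. Hence restriction and induction are inverse stable equivalences of Morita type between $\B$ and $\F H$ \cite{Broue94}. Let
\[
\Phi:\B\stmod\longrightarrow\B\stmod
\]
be the equivalence corresponding to $U_{-1}\otimes-$.

If $p=2$, then $\B$ is a single block. If $p$ is odd, it is the sum of two blocks $\B_0$ and $\B_1$, on which the central element $h(-1)$ acts by $1$ and $-1$ respectively \cite{Humphreys}. In that case $h(-1)$ acts on $U_{-1}$ by $-1$, so $\Phi$ consists of two stable equivalences of Morita type, from $\B_0$ to $\B_1$ and from $\B_1$ to $\B_0$.

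\subsection{$\F G$-modules and graded $\F H$-modules}

The natural $\bG$-module $V$ has a basis $v_+,v_-$ of weights $1,-1$, with $u(t)v_-=v_-+tv_+$. For $0\leq a\leq q-1$ define
\[
\nabla_a=\mathrm{Sym}^a V,\qquad \Delta_a=\nabla_a^*,\qquad S_a=\bigotimes_{i=0}^{n-1}\sigma^i(\nabla_{a_i}),
\]
where $\sigma$ is the Frobenius twist. The dual Weyl module $\nabla_a$ and the Weyl module $\Delta_a$ have weights $-a,-a+2,\dots,a$, each with multiplicity one. Let $\cR$ be the category of rational $\bG$-modules whose weights lie in $[2-q,q-2]$.

We use the following textbook facts. The first comes from Steinberg's theorems \cite{Humphreys}. The other two come from the highest weight structure of $\cR$ \cite[II.2, II.4.13 and II.A]{Jantzen}.

\begin{theorem}\label{facts}
Let $a,c$ range over $0,\dots,q-2$.
\begin{enumerate}
\item The $S_a$ are the simple objects of $\cR$. They restrict to a complete set of pairwise non-isomorphic simple $\B$-modules.
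\item $S_a$ is the head of $\Delta_a$ and the socle of $\nabla_a$. Their other composition factors are $S_c$ with $c<a$.
\item $\Hom_{D^b(\cR)}(\Delta_a,\nabla_c[k])$ is one-dimensional if $a=c$ and $k=0$, and is zero otherwise.
\end{enumerate}
\end{theorem}

We now grade $\Lambda=\F P$. By Vandermonde's determinant, it has a unique basis $e_0,\dots,e_{q-1}$ with
\[
u(t)=\sum_{j=0}^{q-1}t^je_j\qquad(t\in\F_q).
\]
Comparing coefficients in $u(s)u(t)=u(s+t)$ gives $e_ie_j=\binom{i+j}{i}e_{i+j}$ if $i+j<q$, and $e_ie_j=0$ otherwise. So $\Lambda$ is graded by $\deg e_j=2j$. Putting $x_i=e_{p^i}$, Lucas's theorem gives
\[
\Lambda=\F[x_0,\dots,x_{n-1}]/(x_0^p,\dots,x_{n-1}^p),\qquad \deg x_i=2p^i.
\]
Let $\cS$ be the stable category of graded $\Lambda$-modules and maps of degree zero. Write $M\sh{w}$ for $M$ with all degrees raised by $w$.

Conjugation by $h(\alpha)$ sends $u(t)$ to $u(\alpha^2t)$, so it multiplies $e_j$ by $\alpha^{2j}$. A graded $\Lambda$-module therefore becomes an $\F H$-module when $h(\alpha)$ acts in degree $d$ by $\alpha^d$. This functor is exact, preserves projectives, and turns $\sh w$ into $U_{-w}\otimes-$. For $M,N\in\cS$ it gives a natural decomposition
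\begin{equation}\label{sum}
\sHom_{\F H}(M,N)=\bigoplus_{j\in\Z}\Hom_{\cS}(M,N\sh{j(q-1)}).
\end{equation}
Indeed, a $\Lambda$-linear map is $H$-linear exactly when its non-zero homogeneous components have degrees divisible by $q-1$. It factors through a graded projective cover of $N$ exactly when each component does.

\begin{lemma}\label{weights}
Let $M,N$ be rational $\bG$-modules with weights in $[1-q,q-1]$.
\begin{enumerate}
\item The weights make $M$ a graded $\Lambda$-module, and the associated $\F H$-module is the restriction of $M$ to $H$.
\item $\Hom_{\F G}(M,N)=\Hom_{\bG}(M,N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\F$, the element $u(t)$ acts on $M$ as a polynomial $\sum_jt^jE_j$, where $E_j$ raises weights by $2j$. Thus $E_j=0$ for $j\geq q$, and $e_j$ acts as $E_j$ for $j<q$. This proves (1). A $G$-linear map commutes with every $e_j$, hence with $u(t)$ for all $t\in\F$. In the same way it commutes with the lower unitriangular matrices, and the two subgroups generate $\bG$.
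\end{proof}

We thus have a commutative square of triangulated functors
\begin{equation}\label{square}
\vcenter{\xymatrix{D^b(\cR)\ar[r]\ar[d]&\cS\ar[d]\\ D^b(\B)\ar[r]&\F H\stmod.}}
\end{equation}
An object of $D^b(\cR)$ and its images will be denoted by the same letter.

\begin{lemma}\label{shape}
Let $0\leq a\leq q-1$. As graded $\Lambda$-modules:
\begin{enumerate}
\item $S_a\cong\big(\Lambda/(x_0^{a_0+1},\dots,x_{n-1}^{a_{n-1}+1})\big)\sh{-a}$. In particular $S_{q-1}$ is free.
\item $\nabla_a$ has simple socle, in degree $a$, and $\Delta_a$ has simple head, in degree $-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $d<p$, the element $u(t)$ acts on $\nabla_d$ as a polynomial in $t$ of degree less than $p$. Its linear coefficient $E_1$ is a single Jordan block of size $d+1$. On $S_a$, the element $u(t)$ acts as $\bigotimes_iu(t^{p^i})$. Taking the coefficient of $t^{p^i}$ shows that $x_i$ acts as $E_1$ on the $i$th factor and as the identity on the others.

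(2) We have $e_j(v_+^{a-j}v_-^j)=v_+^a$, so every non-zero graded submodule of $\nabla_a$ contains $v_+^a$. The statement on $\Delta_a$ is dual.
\end{proof}

\subsection{Triangles in the graded stable category}

The following combinatorial data are those of \cite{Wong}.

\begin{definition}\label{layers}
Let $0\leq a\leq q-2$. The \emph{layer} of $a$ is the largest $i$ with $a_i\neq p-1$. Replacing this digit by $p-2-a_i$ gives the \emph{partner} $a'$, and replacing it by $p-1$ gives the \emph{completion} $\overline a$. Let $I_i$ be the set of $S_a$ with $a$ in a layer at most $i$, and put
\[
\pi(i)=-p^{n-1-i}\qquad(0\leq i\leq n-1).
\]
\end{definition}

The map $a\mapsto a'$ is an involution of each layer. It is the identity if $p=2$, and it changes parity if $p$ is odd. The completion $\overline a$ either lies in a lower layer than $a$ or equals $q-1$.

\begin{lemma}\label{ses}
For $a$ in layer $i$ there is an exact sequence of graded $\Lambda$-modules
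\[
0\to S_a\sh{p^{i+1}}\to S_{\overline a}\sh{p^i(a_i+1)}\to S_{a'}\to0.
\]
\end{lemma}

\begin{proof}
Use Lemma \ref{shape}(1). The last two terms are cyclic with generator in degree $-a'$, and the last is the quotient of the middle term by $x_i^{p-1-a_i}$. The kernel is isomorphic to $\Lambda/(x_0^{a_0+1},\dots,x_{n-1}^{a_{n-1}+1})$, with generator in degree $-a'+2p^i(p-1-a_i)=p^{i+1}-a$.
\end{proof}

Let $\cT_i$ be the triangulated subcategory of $\cS$ generated by $I_i$, so that $\cT_{-1}=0$.

\begin{proposition}\label{shift}
Let $0\leq i\leq n-1$.
\begin{enumerate}
\item $\cT_i\sh{p^{i+1}}=\cT_i$.
\item For $a$ in layer $i$, there is a morphism $S_{a'}[\pi(i)]\to S_a\sh q$ in $\cS$ with cone in $\cT_{i-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By induction we may assume $\cT_{i-1}\sh{p^i}=\cT_{i-1}$. For $a$ in layer $i$, Lemma \ref{ses} gives a triangle
\begin{equation}\label{triangle}
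S_{a'}[-1]\to S_a\sh{p^{i+1}}\to S_{\overline a}\sh{p^i(a_i+1)}\leadsto.
\end{equation}
The module $S_{\overline a}$ is free or belongs to $I_{i-1}$, so the third term lies in $\cT_{i-1}$. Hence $S_a\sh{p^{i+1}}\in\cT_i$ and $S_{a'}\in\cT_i\sh{p^{i+1}}$, which proves (1).

Put $m=p^{n-1-i}$. Shifts of the first map in \eqref{triangle}, taken alternately for $a$ and $a'$, form a chain of $m$ morphisms
\[
\cdots\to S_a\sh{q-2p^{i+1}}[-2]\to S_{a'}\sh{q-p^{i+1}}[-1]\to S_a\sh q.
\]
It starts at $S_{a'}[-m]$, because either $m$ is odd or $a=a'$. Each morphism has its cone in $\cT_{i-1}$, and by the octahedral axiom so does the composite.
\end{proof}

\subsection{Extension lemmas}

To lift these triangles to $D^b(\B)$ we need one estimate on degrees.

\begin{lemma}\label{degrees}
Let $0\leq a,c\leq q-2$, and put $E(k,w)=\Hom_{\cS}(\Delta_a,\nabla_c\sh w[k])$.
\begin{enumerate}
\item If $k>0$, then $E(k,w)=0$ for $w\leq0$.
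\item If $k<0$, then $E(k,w)=0$ for $w\geq0$.
\item $E(0,w)=0$ for $w>0$, and the map $\Hom_{\cR}(\Delta_a,\nabla_c)\to E(0,0)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute syzygies with minimal graded resolutions. The radical of $\Lambda$ is its part of positive degree, so $\Omega$ strictly raises the lowest degree of a module. The projective cover $\Lambda\sh{-a}\to\Delta_a$ is bijective in degrees at most $a$, by counting dimensions. For $l\geq1$ this gives the first row below, and duality gives the second:
\[
\begin{array}{ll}
\Omega^{l}\Delta_a\text{ lies in degrees }>a,&\Omega^{l}\nabla_c\text{ lies in degrees }>-c,\\[2pt]
\Omega^{-l}\nabla_c\text{ lies in degrees }<-c,\qquad&\Omega^{-l}\Delta_a\text{ lies in degrees }<a.
\end{array}
\]

Suppose $E(k,w)\neq0$. Then there are non-zero graded maps
\[
\Omega^k\Delta_a\to\nabla_c\sh w\qquad\text{and}\qquad\Delta_a\to(\Omega^{-k}\nabla_c)\sh w.
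\]
The image of the first contains the socle, and the second is non-zero on the generator. By Lemma \ref{shape}(2), $\Omega^k\Delta_a$ is non-zero in degree $c+w$, and $\Omega^{-k}\nabla_c$ is non-zero in degree $-a-w$. Therefore
\[
w>|a-c|\ \text{ if }k>0,\qquad w<-|a-c|\ \text{ if }k<0,\qquad w\leq-|a-c|\ \text{ if }k=0.
\]

In view of Theorem \ref{facts}(3), only the case $k=w=0$, $a=c$ remains. A graded map $\Delta_a\to\nabla_a$ is determined by its effect in degree $-a$, where the composite $f:\Delta_a\to S_a\to\nabla_a$ is non-zero. So $f$ spans $E(0,0)$. Since $\dim\Delta_a<q$, every map from $\Delta_a$ to a free module lands in the radical. The radical of $\nabla_a$ is zero in degree $-a$, so $f$ does not factor through a free module.
\end{proof}

\begin{proposition}\label{half}
The functor $D^b(\cR)\to\cS$ is fully faithful. Moreover, for $X,Y\in D^b(\cR)$,
\begin{equation}\label{positive}
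\Hom_{D^b(\B)}(X,Y)\cong\bigoplus_{j\geq0}\Hom_{\cS}(X,Y\sh{j(q-1)}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi:\Hom_{D^b(\cR)}(X,Y)\to\Hom_{\cS}(X,Y)$ be given by the functor. Define $\psi$, from the left side of \eqref{positive} to the right, by passing to $\sHom_{\F H}(X,Y)$ and projecting onto the summands of \eqref{sum} with $j\geq0$.

Morphisms of $D^b(\cR)$ give maps of degree zero, so they commute with this projection. Thus $\varphi$ and $\psi$ are natural transformations between bifunctors on $D^b(\cR)$ that are cohomological in each variable, and both commute with $[1]$. By Theorem \ref{facts}(2), the $\Delta_a$ generate $D^b(\cR)$, and so do the $\nabla_c$. By the five lemma it is enough to prove bijectivity for $X=\Delta_a$ and $Y=\nabla_c[k]$.

For $\varphi$, this is Theorem \ref{facts}(3) together with the case $w=0$ of Lemma \ref{degrees}. For $\psi$ there are three cases.
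\begin{itemize}
\item If $k<0$, the source is zero, and so is the target by Lemma \ref{degrees}(2).
\item If $k>0$, the map to $\sHom_{\F H}(X,Y)$ is bijective, since restriction is a stable equivalence. The projection loses nothing, by Lemma \ref{degrees}(1).
\item If $k=0$, the source is $\Hom_{\cR}(\Delta_a,\nabla_c)$ by Lemma \ref{weights}(2). The target is $E(0,0)$ by Lemma \ref{degrees}(3), and $\psi=\varphi$.\qedhere
\end{itemize}
\end{proof}

\section{The autoequivalence of the derived category of $SL_2(q)$}

We now assemble the proof, and then compute the effect of the autoequivalence on dual Weyl modules.

\subsection{Main construction and proof}

The simple modules generate $D^b(\cR)$, so Proposition \ref{half} identifies $D^b(\cR)$ with $\cT_{n-1}$. By Proposition \ref{shift}(1), this category is preserved by $\sh q$.

\begin{definition}
Let $\Theta$ be the autoequivalence of $D^b(\cR)$ corresponding to $\sh q$. For $0\leq a\leq q-2$, let $X_a$ be the image of $\Theta(S_a)$ in $D^b(\B)$.
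\end{definition}

The right side of \eqref{positive} is unchanged when $\sh q$ is applied to both $X$ and $Y$. Hence
\begin{equation}\label{invariant}
\Hom_{D^b(\B)}(\Theta X,\Theta Y[k])\cong\Hom_{D^b(\B)}(X,Y[k])\qquad(X,Y\in D^b(\cR),\ k\in\Z).
\end{equation}
Since $U_{-q}\cong U_{-1}$, the square \eqref{square} also gives
\begin{equation}\label{stable}
\Theta X\cong\Phi X\quad\text{in }\B\stmod.
\end{equation}

\begin{theorem}[Wong]\label{main}
There is a standard autoequivalence $F$ of $D^b(\B)$ with the following properties.
\begin{enumerate}
\item $F$ induces $\Phi$ on the stable category. For odd $p$ it exchanges $D^b(\B_0)$ and $D^b(\B_1)$.
\item $F$ is perverse relative to $(I_\bullet,I_\bullet,\pi)$, where $\pi(i)=-p^{n-1-i}$, with bijection $S_a\mapsto S_{a'}$.
\item $F$ is non-trivial. It is never a Morita equivalence, and for $n\geq2$ its restriction to a block is not a shift of one.
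\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ be in layer $i$. Transport Proposition \ref{shift}(2) to $D^b(\cR)$ and restrict to $G$. This gives a triangle in $D^b(\B)$
\begin{equation}\label{perverse}
S_{a'}[\pi(i)]\to X_a\to Z_a\leadsto\qquad\text{with }Z_a\in\cD_{i-1}.
\end{equation}
By induction on the layer, the $X_a$ generate $D^b(\B)$. By \eqref{invariant},
\[
\Hom_{D^b(\B)}(X_a,X_c[k])\cong\Hom_{D^b(\B)}(S_a,S_c[k]),
\]
which is zero for $k<0$ and has dimension $\delta_{ac}$ for $k=0$. So the $X_a$ satisfy conditions (a)--(c) of Theorem \ref{Ric}.

By \eqref{stable}, $X_a$ is stably isomorphic to $\Phi(S_a)$. It is indecomposable by (b), so it lies in the block of $\Phi(S_a)$. We can therefore apply Corollary \ref{lift} to each block, and obtain a standard autoequivalence $F$ which induces $\Phi$ and satisfies $F(S_a)\cong X_a$. This proves (1).

Part (2) is Lemma \ref{criterion} applied to \eqref{perverse}. The same triangle shows that $F(S_a)$ has non-zero cohomology in degree $p^{n-1-i}$. Every block has simple modules in every layer, so (3) follows.
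\end{proof}

\begin{remark}
Perverse equivalences with the same filtration and perversity function differ by a Morita equivalence \cite{CR}. In this sense $F$ is the autoequivalence constructed in \cite{Wong}.
\end{remark}

\subsection{Weyl modules}

The autoequivalence has a description that does not involve digits.

\begin{corollary}\label{Weyl}
For $0\leq a\leq q-2$, we have $F(\nabla_a)\cong\Delta_{q-2-a}[-1]$.
\end{corollary}

\begin{proof}
Put $c=q-2-a$. By Lemma \ref{shape}(2), $\nabla_a\sh q$ has injective hull $\Lambda\sh{-c}$, and its image is the part in degrees greater than $c$. This is the kernel of $\Lambda\sh{-c}\to\Delta_c$. So $\Theta(\nabla_a)\cong\Delta_c[-1]$.

Let $N=F^{-1}(\Delta_c[-1])$. By \eqref{invariant}, both $\Hom(S_b,N[k])$ and $\Hom(N,S_b[k])$ vanish for all $b$ and all $k<0$. Hence $N$ is a module. It is indecomposable because $\Delta_c$ is, and it is stably isomorphic to $\nabla_a$ by \eqref{stable}. As $\nabla_a$ is indecomposable and not projective, $N\cong\nabla_a$.
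\end{proof}

\begin{remark}
The proof shows that $\Theta[1]$ takes the costandard objects of $\cR$ to its standard objects, in reverse order. This reflects the Ringel self-duality of certain Schur algebras $S(2,r)$, found by Erdmann and Henke \cite{EH}.
\end{remark}

\section{Examples}

\subsection{$SL_2(4)$}

Layer $0$ consists of $S_2$, and layer $1$ consists of $S_0=\nabla_0$ and $S_1=\nabla_1$. The triangle \eqref{perverse} and Corollary \ref{Weyl} give
\[
F(S_0)\cong\Delta_2[-1],\qquad F(S_1)\cong S_1[-1],\qquad F(S_2)\cong S_2[-2].
\]
The inverse sends $S_0,S_1,S_2$ to $\nabla_2[1],S_1[1],S_2[2]$, as in the table of \cite[Section 5.1]{Wong}.

\subsection{$SL_2(9)$}

Layer $0$ consists of $S_6$ and $S_7$. By \eqref{triangle}, $S_6\sh3\cong S_7[-1]$ and $S_7\sh3\cong S_6[-1]$ in $\cS$. These isomorphisms determine the third term of \eqref{triangle} for each $a$ in layer $1$. Together with Corollary \ref{Weyl}, they give all the non-zero cohomology of the complexes $F(S_a)$.
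\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c||c|c|c|c|c|c||c|c|}\hline
a&0&1&2&3&4&5&6&7\\\hline
H^1&\Delta_7&\Delta_6&S_5&S_0&S_1&S_2&&\\\hline
H^2&&&&S_6&S_7&&&\\\hline
H^3&&&&&&&S_7&S_6\\\hline
\end{array}
\]
In every column the parity of the subscript changes, which displays the exchange of the two blocks.

\end{document}
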